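\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oZ}{\overline{\mathbb{Z}}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\eB}{\mathfrak{B}}
\newcommand{\eX}{\mathfrak{X}}
\newcommand{\Yh}{\mathcal{Y}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uVec}{\mathbf{Vec}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{rem}{\medskip\noindent{\bf Remark}}{\par\medskip}
\newenvironment{proof}{\noindent{\bf Proof}}{\mbox{}\hfill$\Box$\par\medskip}

\begin{document}
\title{Parallel transport on $p$-adic curves\\ and ramified coverings}
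\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective connected curve over $\oQ_p$. In \cite{dw1} Deninger and Werner constructed parallel transport along \'etale paths for those vector bundles on $X_{\C_p}$ which acquire, on a finite \'etale covering, a reduction that is strongly semistable of degree zero on every component. These bundles form the category $\eB^{ps}_X$. The main result of their later paper, \cite{dw3}, Theorem 10, extends the transport to a category $\eB^0_X$ in whose definition two conditions are relaxed. The covering may be ramified, and only the total degree has to vanish. The purpose of this note is to give a short algebraic proof of that result, which is theorem \ref{main} below.

In \cite{dw3} the degrees on the components are corrected by means of a covering with prescribed residue degrees, a semistable model, horizontal divisors, and the theorem that all line bundles of degree zero lie in $\eB^{ps}$. The transport is then descended to the complement of the branch locus. Its local monodromy is shown to vanish by passing to Riemann surfaces, and a further argument extends it to paths which begin or end in a branch point. Mann and Werner \cite{mw} obtained descent of the transport without complex analysis, and in all dimensions, from a study of local systems for the $v$-topology on diamonds. For genus at least two, Xu's work on the $p$-adic Simpson correspondence \cite{xu} shows that a covering which produces strongly semistable reduction of degree zero can be chosen \'etale.

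We start, as \cite{dw3} does, from the transport on $\eB^{ps}$. Only its formal properties are used, and they are recalled in theorem \ref{old}. No result of \cite{dw3}, \cite{mw} or \cite{xu} is needed.

In section 2 we correct the degrees by a $\Q$-divisor supported on the special fibre. Such a twist leaves the generic fibre unchanged, so that no line bundle has to be removed afterwards. Vertical corrections of this kind are familiar from the theory of heights \cite{hr}, and dividing a divisor on a finite covering is an idea found in \cite{bg}.

In section 3 we describe \'etale paths by pairs of points on the normalization $\hX$ of $X$ in an algebraic closure of its function field. Transport on a covering then becomes a function $T(a,b)$ of two points of $\hX$, with $T(a,b)T(b,c)=T(a,c)$ and $T(ga,gb)=T(a,b)$ for every deck transformation $g$. If $g$ has a fixed point $c$, it follows that
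\[
T(a,gb)=T(a,c)\,T(gc,gb)=T(a,c)\,T(c,b)=T(a,b)\;.
\]
This line replaces the transcendental argument. The branch points are never removed, so no extension across them is required either. The principle that elements with fixed points account for the passage to a quotient is due to Armstrong \cite{ar} in topology. Higgins and Taylor \cite{ht} gave a version for groupoids and Noohi \cite{no} one for algebraic stacks. The little that we need is classical Galois theory, and we include its proof.

\section{Degrees on the special fibre}

Curves are smooth, projective and connected, and they are defined over $\oQ_p$ unless another field is named. A \emph{covering} is a finite morphism of curves, ramified or not. For a morphism $\alpha$ we write $\alpha^*$ also for pullback along its base changes. Let $\oZ_p\subset\oQ_p$ and $\eo\subset\C_p$ be the valuation rings and $k$ their residue field. The slope of a non-zero bundle on a curve is $\mu=\deg/\mathrm{rk}$.

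A \emph{model} of a curve $X$ is a proper flat $\oZ_p$-scheme $\eX$ of finite presentation with generic fibre $X$. By a \emph{vertical curve} in $\eX$ we mean a $k$-morphism $u:C\to\eX_k$, where $C$ is a curve over $k$.

\begin{defn}\label{cat}
A vector bundle $\Eh$ on $\eX_{\eo}$ has strongly semistable reduction if $u^*\Eh$ is semistable for every vertical curve $u$. The reduction is of degree zero if in addition $\deg u^*\Eh=0$ for all $u$. A vector bundle $E$ on $X_{\C_p}$ is said to have one of these properties if it is isomorphic to the generic fibre of such an $\Eh$ for some model. We say that $E$ lies in
\begin{itemize}
\item $\eB^s_X$ if it has strongly semistable reduction of degree zero,
\item $\eB^{ps}_X$ if $\alpha^*E\in\eB^s_Y$ for some \'etale covering $\alpha:Y\to X$,
\item $\eB^0_X$ if $\deg E=0$ and $\alpha^*E$ has strongly semistable reduction for some covering $\alpha:Y\to X$.
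\end{itemize}
\end{defn}

These are the categories of \cite{dw1} and \cite{dw3}. For the formulation in terms of vertical curves see \cite{dw2}, Proposition 12.2.4 and \cite{dw3}, Definition 1.

Let $C_i$ be the reduced irreducible components of $\eX_k$, with multiplicities $m_i$ and normalizations $\tilde C_i$. For every bundle $\Eh$ on $\eX_{\eo}$ with generic fibre $E$ we have
\begin{equation}\label{deg}
\deg E=\sum_i m_i\deg\big(\Eh|_{\tilde C_i}\big)\;.
\end{equation}
This follows from the constancy of Euler characteristics in flat proper families and \cite{liu}, Proposition 7.5.7, applied to $\det\Eh$.

\begin{theorem}\label{twist}
A vector bundle $E$ on $X_{\C_p}$ lies in $\eB^0_X$ if and only if $\alpha^*E\in\eB^s_Y$ for some covering $\alpha:Y\to X$.
\end{theorem}

\begin{proof}
The condition is sufficient, since by \eqref{deg} it forces $\deg E=0$. Conversely let $E\neq0$ lie in $\eB^0_X$. After passing to a covering we may assume that $E$ is the generic fibre of a bundle $\Eh$ on $\eX_{\eo}$ with strongly semistable reduction.

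The model $\eX$ comes from an integral proper flat scheme $\eX_R$ over the valuation ring $R$ of a finite extension $K$ of $\Q_p^{\mathrm{nr}}$. Here $R$ is an excellent discrete valuation ring with residue field $k$. By Lipman's resolution of two-dimensional excellent schemes (\cite{liu}, Theorem 8.3.44), $\eX_R$ is dominated by a regular proper flat $R$-scheme with the same generic fibre. Pulling back $\Eh$, we may assume that $\eX_R$ is regular.

The special fibre is connected, so the kernel of the symmetric matrix $(C_i\cdot C_j)$ is spanned by the vector $(m_i)$, see \cite{liu}, Theorem 9.1.23. Over $\Q$ its image is therefore the hyperplane orthogonal to $(m_i)$. By \eqref{deg} the vector of slopes $\mu(\Eh|_{\tilde C_i})$ lies in this hyperplane. Hence there are an integer $n\ge1$ and an integral linear combination $D$ of the $C_j$ with $D\cdot C_i=n\,\mu(\Eh|_{\tilde C_i})$ for all $i$. Every vertical curve $u$ factors through some $\tilde C_i$, and so
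\begin{equation}\label{vert}
\deg u^*\Oh(D)=n\,\mu(u^*\Eh)\;.
\end{equation}

It remains to divide $D$ by $n$. Choose equations $f_j$ for $D$ on a finite open cover $(U_j)$ of $\eX_R$, and choose $n$-th roots $g_j$ of the $f_j$ in an algebraic closure of the function field. Let $\pi:\Yh'\to\eX_R$ be the normalization in the extension generated by the $g_j$. It is a finite morphism. On a normal scheme, a rational function whose $n$-th power is a unit is itself a unit. Thus $g_j/g_l$ is a unit on $\pi^{-1}(U_j\cap U_l)$, and $g_j$ is a unit on the generic fibre of $\pi^{-1}(U_j)$. In other words, the $g_j$ define a Cartier divisor $D'$ supported on the special fibre, and $nD'=\pi^*D$.

The ring $R'=H^0(\Yh',\Oh)$ is the valuation ring of a finite extension $K'$ of $K$, which we embed into $\oQ_p$ over $K$. The generic fibre of $\Yh'$ is normal with constant field $K'$, hence smooth and geometrically connected over $K'$. Therefore $\Yh=\Yh'\otimes_{R'}\oZ_p$ is a model of a curve $Y$, and $\pi$ induces a morphism $\Yh\to\eX$ extending a covering $\alpha:Y\to X$.

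Let $\Fh$ be the tensor product of the pullbacks of $\Eh$ and $\Oh(-D')$ to $\Yh_{\eo}$. Its generic fibre is $\alpha^*E$. Let $v$ be a vertical curve in $\Yh$ and $u$ the induced vertical curve in $\eX$. Then $v^*\Fh$ is a twist of $u^*\Eh$ by a line bundle, so it is semistable. By \eqref{vert} its slope is
\[
\mu(u^*\Eh)-\tfrac1n\deg u^*\Oh(D)=0\;.
\]
Hence $\alpha^*E$ lies in $\eB^s_Y$.
\end{proof}

\section{\'Etale paths and ramified coverings}

A point $x\in X(\C_p)$ defines a fibre functor $Z\mapsto Z_x$ on finite \'etale $X$-schemes. An \emph{\'etale path} from $x'$ to $x$ is an isomorphism from the fibre functor at $x'$ to the one at $x$. Points and paths form the groupoid $\Pi_1(X)$, whose sets of morphisms are profinite. Paths are composed like maps. Let $\uVec_{\C_p}$ be the category of finite-dimensional $\C_p$-vector spaces. A functor $\Pi_1(X)\to\uVec_{\C_p}$ is \emph{continuous} if it is continuous on each set of morphisms.

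The theory to be extended is the following, see \cite{dw1}, Proposition 9 and Theorems 17 and 36, summarized in the introduction of that paper.

\begin{theorem}[Deninger--Werner]\label{old}
The categories $\eB^{ps}$ are stable under tensor products, internal homs, pullbacks and Galois conjugation. Every $E\in\eB^{ps}_X$ has a continuous functor $\rho_E:\Pi_1(X)\to\uVec_{\C_p}$ with $\rho_E(x)=E_x$, such that the following rules hold for every path $\gamma$ from $x'$ to $x$.
\begin{itemize}
\item[a)] For each morphism $\varphi:E\to E'$ we have $\varphi_x\,\rho_E(\gamma)=\rho_{E'}(\gamma)\,\varphi_{x'}$.
\item[b)] We have $\rho_{E\otimes E'}(\gamma)=\rho_E(\gamma)\otimes\rho_{E'}(\gamma)$, and $\rho_{\uHom(E,E')}(\gamma)$ is the map $\psi\mapsto\rho_{E'}(\gamma)\,\psi\,\rho_E(\gamma)^{-1}$.
\item[c)] For each morphism of curves $f:X'\to X$ we have $\rho_{f^*E}=\rho_E\circ f_*$.
\item[d)] For $\sigma\in\Gal(\oQ_p/\Q_p)$ we have $\rho_{{}^\sigma\!E}({}^\sigma\gamma)=\sigma\,\rho_E(\gamma)\,\sigma^{-1}$.
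\end{itemize}
\end{theorem}

In d), the superscript denotes base change along $\sigma$ and its continuous extension to $\C_p$. The letter $\sigma$ also stands for the resulting semilinear bijections between the fibres of $E$ and ${}^\sigma\!E$.

Fix an algebraic closure $\Omega$ of the function field of $X$. Let $\hX$ be the normalization of $X$ in $\Omega$. The profinite group $\Gamma=\mathrm{Aut}(\hX/X)$ acts on $P=\hX(\C_p)$. Up to isomorphism, the coverings of $X$ are the quotients $Y=\hX/\Delta$ by open subgroups $\Delta\subset\Gamma$, and $\hX$ is their inverse limit. We write $a_Y\in Y(\C_p)$ for the image of $a\in P$. Then $Y(\C_p)=P/\Delta$, because the corresponding statement holds for finite Galois coverings of $Y$ and passes to the limit by compactness. Anything proved for $(X,\Gamma)$ applies to $(Y,\Delta)$ with the same $\hX$.

The scheme $\hX$ is normal and its function field is algebraically closed. Hence every finite \'etale $\hX$-scheme is a disjoint union of copies of $\hX$. For $a,b\in P$ there is thus exactly one \'etale path in $\hX$ from $b$ to $a$. Let $[a,b]_Y$ be its image in $Y$. If $Z$ is an \'etale covering of $Y$ lying under $\hX$, this path carries $b_Z$ to $a_Z$. Uniqueness in $\hX$ gives
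\begin{equation}\label{paths}
[a,b]_Y[b,c]_Y=[a,c]_Y\;,\qquad g_*[a,b]_Y=[ga,gb]_Y\;,
\end{equation}
where in the second formula $g\in\Gamma$ and $Y$ is Galois over $X$. In particular $[ga,gb]_X=[a,b]_X$.

Let $I\subset\Gamma$ be the closed subgroup generated by the elements which have a fixed point in $P$. It is normal. The next lemma is a form of the classical description of $\pi_1(X)$ as $\Gamma/I$, cf.\ \cite{sga1}, expos\'e V, Proposition 8.2.

\begin{lemma}\label{galois}
Let $a,b,b'\in P$.
\begin{itemize}
\item[i)] The map $g\mapsto[a,gb]_X$ from $\Gamma$ to the set of paths from $b_X$ to $a_X$ is continuous and surjective.
\item[ii)] If $[a,b']_X=[a,b]_X$, then $b'\in Ib$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Since $[a,gb]_X=[a,b]_X[b,gb]_X$, we may assume $a=b$. Put $x=b_X$, and let $Z=\hX/\Delta$ be an \'etale Galois covering of $X$. The action of a loop on $Z_x$ commutes with the simply transitive action of $\Gamma/\Delta$, so it is determined by the point which is carried to $b_Z$. For the loop $[b,gb]_X$ this point is $gb_Z$. It depends only on $g$ modulo $\Delta$, and it runs through all of $Z_x$. Letting $Z$ vary, we see that our map to $\pi_1(X,x)$ is continuous with dense image. It is surjective because $\Gamma$ is compact.

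ii) We have $b'=gb$ for some $g\in\Gamma$, and then $[b,gb]_X=1$. Let $\Delta\supset I$ be an open normal subgroup and put $Z=\hX/\Delta$. If $h\in\Gamma$ fixes a point $c_Z$, then some element of $\Delta h$ fixes $c$, whence $h\in\Delta I=\Delta$. So $\Gamma/\Delta$ acts freely on $Z(\C_p)$, and $Z\to X$ is \'etale. The trivial loop $[b,gb]_X$ carries $gb_Z$ to $b_Z$, so that $gb_Z=b_Z$ and $g\in\Delta$. Since $I$ is the intersection of all such $\Delta$, we get $g\in I$.
\end{proof}

Call a covering $\alpha:Y\to X$ \emph{adapted} to a bundle $E$ if $\alpha^*E\in\eB^{ps}_Y$. By theorem \ref{twist}, adapted coverings exist precisely when $E\in\eB^0_X$. Any covering which dominates an adapted one is adapted.

Let $E\in\eB^0_X$, and write $E_a$ for its fibre at $a_X$. Thus $E_{ga}=E_a$ for $g\in\Gamma$. Choose an adapted covering $\alpha:Y=\hX/\Delta\to X$, put $F=\alpha^*E$, and define
\[
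T(a,b)=\rho_F([a,b]_Y):E_b\longrightarrow E_a\qquad(a,b\in P)\;.
\]
By c), this map does not change if $\Delta$ is replaced by a smaller open subgroup. Hence $T$ is independent of $Y$, and we may take $Y$ Galois over $X$. For $g\in\Gamma$ we then have
\begin{equation}\label{T}
T(a,b)\,T(b,c)=T(a,c)\;,\qquad T(ga,gb)=T(a,b)\;.
\end{equation}
The first formula is immediate from \eqref{paths}. For the second, note that $\alpha g=\alpha$ gives an isomorphism $g^*F\cong F$ which is the identity on the fibres of $E$. So \eqref{paths}, c) and a) yield
\[
T(ga,gb)=\rho_F(g_*[a,b]_Y)=\rho_{g^*F}([a,b]_Y)=T(a,b)\;.
\]

\begin{lemma}\label{inertia}
For all $a,b\in P$ the map $g\mapsto T(a,gb)$ is continuous on $\Gamma$, and $T(a,gb)=T(a,b)$ for $g\in I$.
\end{lemma}

\begin{proof}
On an open coset $\Delta g$ the map is $hg\mapsto\rho_F([a,hgb]_Y)$. This is continuous in $h\in\Delta$ by lemma \ref{galois} i), applied to $Y$. It follows that the elements $g$ satisfying $T(a,gb)=T(a,b)$ for all $a$ and $b$ form a closed subgroup of $\Gamma$. If $gc=c$ for some $c\in P$, then \eqref{T} gives
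\[
T(a,gb)=T(a,c)\,T(gc,gb)=T(a,c)\,T(c,b)=T(a,b)\;.
\]
Hence this subgroup contains $I$.
\end{proof}

We can now prove \cite{dw3}, Theorem 10.

\begin{theorem}\label{main}
For every $E\in\eB^0_X$ there is a unique functor
\[
\rho_E:\Pi_1(X)\longrightarrow\uVec_{\C_p}
\]
with $\rho_E(x)=E_x$ for all $x\in X(\C_p)$ such that
\begin{equation}\label{char}
\rho_E(\alpha_*\delta)=\rho_{\alpha^*E}(\delta)
\end{equation}
for all adapted coverings $\alpha:Y\to X$ and all \'etale paths $\delta$ in $Y$. It is continuous, and for $E\in\eB^{ps}_X$ it is the functor of theorem \ref{old}. The categories $\eB^0$ are stable under tensor products, internal homs, pullbacks along morphisms of curves and Galois conjugation, and the rules a) to d) hold for them. In particular each $x\in X(\C_p)$ gives a continuous representation $\pi_1(X,x)\to\GL(E_x)$ with the same compatibilities.
\end{theorem}

\begin{proof}
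By lemma \ref{galois} i), every path in $X$ has the form $[a,b]_X$. In particular it lifts to every covering $Y$, namely to $[a,b]_Y$. This proves uniqueness and dictates the definition
\[
\rho_E([a,b]_X)=T(a,b)\;.
\]
To see that it is unambiguous, suppose $[a',b']_X=[a,b]_X$ and choose $g\in\Gamma$ with $ga'=a$. Then $[a,gb']_X=[a,b]_X$, so $gb'\in Ib$ by lemma \ref{galois} ii). Now \eqref{T} and lemma \ref{inertia} give
\[
T(a',b')=T(a,gb')=T(a,b)\;.
\]

By lemma \ref{galois} i), two composable paths can be written as $[a,b]_X$ and $[b,c]_X$. Hence $\rho_E$ is a functor by \eqref{T}. The map $g\mapsto[a,gb]_X$ is a continuous surjection of compact Hausdorff spaces and therefore a quotient map. Its composite with $\rho_E$ is continuous by lemma \ref{inertia}, so $\rho_E$ is continuous. Formula \eqref{char} holds because every path in $Y$ has the form $[a,b]_Y$ and $T$ is independent of $Y$. If $E\in\eB^{ps}_X$, we may take $\alpha=\id$ and recover the functor of theorem \ref{old}.

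Given $E,E'\in\eB^0_X$, choose a covering $\alpha$ adapted to both. Then $\alpha$ is adapted to $E\otimes E'$ and $\uHom(E,E')$, and ${}^\sigma\!\alpha$ is adapted to ${}^\sigma\!E$. So these bundles lie in $\eB^0$. Write $\gamma=\alpha_*\delta$. By \eqref{char}, the rules a), b) and d) for $E$, $E'$ and $\gamma$ are the known rules for $\alpha^*E$, $\alpha^*E'$ and $\delta$.

For c), let $f:X'\to X$ be a covering and choose a covering $\beta:Y\to X'$ such that $f\beta$ is adapted to $E$. Then $\beta$ is adapted to $f^*E$, so $f^*E\in\eB^0_{X'}$. Every path in $X'$ has the form $\beta_*\delta$, and \eqref{char} gives
\[
\rho_{f^*E}(\beta_*\delta)=\rho_{\beta^*f^*E}(\delta)=\rho_E(f_*\beta_*\delta)\;.
\]
Finally, if $f$ is constant, then $f_*$ sends every path to an identity and $f^*E$ is a constant bundle. Constant bundles have trivial transport: for $\Oh$ this follows from a), b) and $\Oh\otimes\Oh\cong\Oh$, and the general case follows from a). So c) holds in this case too.
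\end{proof}

\begin{rem}
The calculation in lemma \ref{inertia} also determines the local monodromy of equivariant bundles. Let $Y\to X$ be a Galois covering with group $G$, \'etale over a dense open subset $U\subset X$, and let $F\in\eB^0_Y$ carry a $G$-action. Put $T(a,b)=\rho_F([a,b]_Y)$. By a) and c) we now have $T(ga,gb)=g\,T(a,b)\,g^{-1}$. For $a$ over $U$, \'etale descent gives a representation of $\pi_1(U,a_X)$ on $F_{a_Y}$, in which the loop defined by the pair $(a,ga)$ acts as $T(a,ga)\,g$. If $gc=c$, then
\[
T(a,ga)\,g=T(a,c)\,T(gc,ga)\,g=T(a,c)\,g\,T(a,c)^{-1}\;.
\]
Thus the monodromy of an inertia element is conjugate to its action on the fibre of $F$ at the fixed point. The case of scalar actions is the monodromy formula of \cite{dw3}, Theorem 9, which is used there to treat bundles of non-zero slope.
\end{rem}

\end{document}
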